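# Complete energy transfer in a toy semiholographic glasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve at weak coupling the semiholographic toy model in which a homogeneous classical Yang-Mills field drives the dilaton of a dynamical AdS₄ geometry. The Einstein equations are kept fully nonlinear, and the bulk may start as empty AdS. We construct solutions for all times that are self-consistent to any prescribed order in the coupling $\beta$, and prove that the Yang-Mills sector loses all of its energy to a black brane. The whole evolution follows one ordinary differential equation in $\beta^2t$, with a relative error that is small uniformly in time. At late times the Yang-Mills energy decays as $t^{-2/3}$, with a coefficient obtained in closed form.

## 1 Introduction

The gluons released in a heavy-ion collision at the saturation scale $Q_s$ are numerous enough to behave as a classical Yang-Mills field, the glasma [1]. The softer radiation they emit is strongly coupled and is often modelled by gauge/gravity duality [2]. Semiholography [3, 4] joins the two descriptions by letting each sector deform the couplings of the other.

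Ecker, Mukhopadhyay, Preis, Rebhan and Soloviev [5] gave the first example in which this coupling makes a black hole grow. They coupled a homogeneous SU(2) field in 2+1 dimensions to the bulk dilaton and solved the system numerically. The simulation covered a finite time and required a seed black hole and a low-pass filter. It led them to suggest that the Yang-Mills energy is eventually lost entirely.

Mondkar, Mukhopadhyay, Rebhan and Soloviev [6] pointed out that this process is not readily described by a quasinormal mode, because the gauge field has no linear coupling to the final state. They studied a linearly coupled boundary scalar instead, whose relaxation is governed by such a mode. For the glasma model itself, to our knowledge, the evidence for complete transfer has remained numerical and no decay law has been derived.

More is known when the source is prescribed. Weak pulses in the vacuum were treated perturbatively in [7], periodic driving in [8, 9] and slow driving in [10]. Nonlinear stability of the undriven brane under symmetric scalar perturbations was proved for a range of scalar masses in [11]. In the present problem the source acts forever, reacts to the bulk, and changes the mass by a finite amount however weak the coupling is.

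In this paper we prove complete transfer at weak coupling, determine the evolution at all times, and remove the seed black hole. The main step is to rewrite the bulk equations as a transport equation that obeys a maximum principle. Three standard ideas enter: integration along null characteristics in areal gauge [12], the red-shift damping of radial derivatives [13], and the method of averaging [14].

## 2 The Setup

The action of [5] is

$$S=-\frac1{4g_{\rm YM}^2}\int d^3x\,F^a_{\mu\nu}F^{a\mu\nu}+W[h],\qquad h=-\frac{\beta}{4g_{\rm YM}^2Q_s^3}F^a_{\mu\nu}F^{a\mu\nu}.$$

Here $W$ is the renormalized on-shell value of $\kappa^{-1}\int\sqrt{-G}\,\big(R+6-\tfrac12(\nabla\phi)^2\big)$ with $\phi=h$ on the boundary, and $\mathcal H=\delta W/\delta h$. This normalization reproduces the expectation values used in [5]. By rescaling the action, the unit of length and $\beta$, we set $\kappa=g_{\rm YM}=Q_s=1$. The symmetry $\phi\to-\phi$ lets us take $\beta>0$.

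### 2.1 Classical Yang-Mills sector

For the color-locked field $A^a_i=\delta^a_if(t)$ define

$$\ell=f'^2-\tfrac12f^4,\qquad e=f'^2+\tfrac12f^4 .$$

The equation $D_\mu[(1+\chi)F^{\mu\nu}]=0$ and the two couplings read

$$\big((1+\chi)f'\big)'+(1+\chi)f^3=0,\tag{2.1}$$

$$h=\beta\ell,\qquad \chi=\beta\mathcal H.\tag{2.2}$$

The Yang-Mills energy is $\epsilon_{\rm YM}=(1+\chi)e$ and the interaction energy is $\chi\ell$. Their sum is $\epsilon_b=e+2\chi f'^2$. For any function $\chi$, equation (2.1) implies

$$e'=-\frac{2\chi'f'^2}{1+\chi},\qquad \epsilon_b'=\chi\ell'.\tag{2.3}$$

### 2.2 Holographic sector

We use the advanced time $t$ and the inverse areal radius $z$,

$$ds^2=z^{-2}\big(-ab\,dt^2-2b\,dt\,dz+d\vec x^{\,2}\big),\qquad a=b=1\ \text{ at }z=0 .$$

Put $\psi=\phi_z$, $\Pi=(\phi_t-a\psi)/z^2$ and $\mu=(1-a/b)/z^3$. The field equations are

$$b_z=-\tfrac14z\psi^2b,\qquad za_z=3(a-b),\qquad \Pi_z=-\frac{\psi_t}{z^2},\qquad b\mu_t=\tfrac12\phi_t\Pi.\tag{2.4}$$

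The transverse Einstein equation follows from the Bianchi identity.

The third equation is equivalent to $\phi_t=z\psi_t+a\psi-\frac12z(a\psi)_z$. At the boundary this gives $\psi=h'$. Its $z$-derivative is

$$2\psi_{tz}=(a\psi)_{zz}-(a\psi)_z/z .$$

We introduce the variables

$$u=\psi_z/z,\qquad Q=(a_z-3b_z)/z^2,\qquad M(t)=-\tfrac13Q(t,0),$$

which are regular at $z=0$. The first two equations of (2.4) give $zQ_z=-3(b_z/z)_z$. The first three therefore become

$$2u_t=a\,u_z+2a_zu+Q\psi,\tag{2.5}$$

where

$$\begin{aligned}\psi&=h'+\int_0^z y\,u\,dy, & b&=\exp\Big(-\frac14\int_0^z y\,\psi^2dy\Big),\\ Q&=-3M+\frac32\int_0^z b\Big(\psi u-\frac{\psi^4}8\Big)dy,\qquad & a&=b\Big(1-\frac{z^2\psi^2}4\Big)+\frac{z^3Q}3 .\end{aligned}\tag{2.6}$$

Using $\mu_z=-a\psi^2/(4bz^2)$, one checks that $b\mu_t-\frac12\phi_t\Pi$ is independent of $z$. The last equation of (2.4) thus reduces to its boundary value,

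$$M'=\tfrac12h''^2-\tfrac14h'u(t,0)+\tfrac3{16}h'^4 .\tag{2.7}$$

These steps are reversible, so (2.5)–(2.7) are equivalent to the full bulk equations.

In terms of the near-boundary coefficients $\phi_3$ and $a_3$ of [5], one has $u(t,0)=6\phi_3-\frac34h'^3$ and $M=-a_3+\frac12h'h''$. The dictionary given there, $\mathcal H=3\phi_3+h'''-\frac34h'^3$ and $\epsilon_{\rm hol}=-2a_3$, becomes

$$\mathcal H=h'''+\tfrac12u(t,0)-\tfrac38h'^3,\qquad \epsilon_{\rm hol}=2M-h'h''.\tag{2.8}$$

Equation (2.7) is then the Ward identity $\epsilon_{\rm hol}'=-\mathcal Hh'$. Together with (2.2) and (2.3), it conserves

$$\epsilon_{\rm tot}=e+2\beta\mathcal Hf'^2+\epsilon_{\rm hol}.$$

An apparent horizon is a zero $z=1/r(t)$ of $a$. There is at most one at each time, since $(a/z^3)_z=-3b/z^4<0$. At such a zero, (2.4) gives $a_z=-3b/z$ and $a_t=-z\phi_t^2/2$. Hence

$$r'=\frac{\phi_t^2}{6b}\ge0,\tag{2.9}$$

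which is the area law for the entropy density $s=4\pi r^2$.

## 3 Solution procedure

Because $\mathcal H$ contains $h'''$, equations (2.1) and (2.2) are of fifth order in $f$. The leading coefficient, $2\beta^2f'^2$, vanishes at every turning point. Freezing the coefficients suggests additional modes $\exp(\lambda t)$ with $\lambda^3\simeq-1/(2\beta^2f'^2)$, two of which grow at a rate of order $\beta^{-2/3}$. This estimate serves only as motivation. As is usual for effective theories with higher derivatives [15], we look for solutions without runaways and require them to satisfy the equations to arbitrarily high order in the coupling.

Fix an integer $N\ge2$. Choose a smooth kernel $K$ supported in $[1,2]$ with

$$\int K(y)\,dy=1,\qquad \int y^jK(y)\,dy=0\quad(1\le j<4N).$$

Set $K_\tau(t)=K(t/\tau)/\tau$ with $\tau=\beta^{1/4}$. Taylor's theorem gives

$$|K_\tau*g-g|(t)\le C\beta^N\sup_{[t-2\tau,t]}|g^{(4N)}|.\tag{3.1}$$

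Let $\sigma(t)$ rise smoothly from $0$ for $t\le0$ to $1$ for $t\ge1$. We solve (2.1) and the bulk equations exactly, with

$$h=\beta\sigma\ell,\qquad \chi=\beta\sigma\,K_\tau*\mathcal H.\tag{3.2}$$

This causal filter is an analytic counterpart of the low-pass filter in [5], with an error that we can bound for all times. For $t\le0$ the gauge field oscillates freely with energy $e_0>0$, and the bulk has $\phi=0$ and $M=M_0\ge0$. The case $M_0=0$ is empty AdS. We write $E=e_0+2M_0$.

The evolution will be expressed through a single function. Take a free oscillation $f''=-f^3$ of energy $e$, and put $p=\ell'$. Let $\bar u$ be the periodic solution of (2.5) linearized on a static brane,

$$2\bar u_t=\mathcal L_M\bar u-3Mp,\qquad \mathcal L_Mw=(1-Mz^3)w_z-6Mz^2w-3M\int_0^zy\,w\,dy,\tag{3.3}$$

with $\bar u=0$ for $M=0$. With $\langle\cdot\rangle$ the average over a period, define the *loss function*

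$$D(e,M)=\big\langle \ell''^2-\tfrac12\ell'\,\bar u(t,0)\big\rangle.\tag{3.4}$$

By (2.8), $\beta^2D$ is the mean power absorbed in linear response.

## 4 Results

We first describe the loss function and then the coupled evolution. The proofs are in Appendix A.

**Proposition.** *For $e>0$ and $M\ge0$ the function $D$ is positive and continuous, and*

$$D(e,M)=\frac{256}{11}e^3+O(M^{2/3}e^{5/2}),\qquad D(e,M)=c_1M^{2/3}e^{5/2}+O(e^3),\tag{4.1}$$

*where*

$$c_1=\frac{512\sqrt2\,\pi^2}{15\,\Gamma(1/4)^4}\approx2.757 .$$

*For $M>0$,*

$$D=\frac29\,\Omega^{10}M^{2/3}\sum_{k\ge1}\frac{k^8\,|\Phi_k|^2}{\sinh^2\pi k},\qquad \Omega=\frac{4\pi^{3/2}}{\Gamma(1/4)^2}(2e)^{1/4}.\tag{4.2}$$

*Here $\Phi_k$ is the horizon value of the ingoing dilaton mode with frequency $k\Omega$ and unit boundary value.*

**Theorem.** *Fix $N$, $K$, $\sigma$, the initial Yang-Mills data and a bound $M_{\max}$. There is $\beta_0>0$ such that the following holds for $0<\beta\le\beta_0$ and $0\le M_0\le M_{\max}$. All error constants are independent of $t$, $\beta$ and $M_0$.*

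*(i) Equations (2.1), (2.5)–(2.8) and (3.2) have a smooth solution for all $t\ge0$. For $t\ge1$ its bulk domain contains an apparent horizon and the whole exterior, and*

$$|\chi-\beta\mathcal H|+|\chi'-\beta\mathcal H'|=O(\beta^{N+2}e^{5/4}),\qquad \epsilon_{\rm tot}(t)=\epsilon_{\rm tot}(1)+O(\beta^N).$$

*Moreover, $\epsilon_{\rm tot}(1)=E+O(\beta^2)$.*

*(ii) For all $t\ge0$,*

$$\epsilon_{\rm YM}(t)=\bar e(\beta^2t)\big(1+O(\beta^{1/2})\big),\qquad \frac{d\bar e}{d(\beta^2t)}=-D\Big(\bar e,\frac{E-\bar e}2\Big),\quad \bar e(0)=e_0.\tag{4.3}$$

*(iii) The Yang-Mills and interaction energies tend to zero, and $\epsilon_{\rm hol}\to2M_\infty=E+O(\beta^2)$. For $\beta^2t\ge1$,*

$$\boxed{\ \epsilon_{\rm YM}(t)=\left(\frac{256\sqrt2\,\pi^2}{5\,\Gamma(1/4)^4}\,M_\infty^{2/3}\,\beta^2t\right)^{-2/3}\Big[1+O\big((\beta^2t)^{-1/3}\big)\Big].\ }\tag{4.4}$$

*(iv) The entropy density is nondecreasing for $t\ge1$ and tends to $4\pi M_\infty^{2/3}$. Outside the horizon, $(a,b,\phi)\to(1-M_\infty z^3,1,0)$ uniformly.*

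*(v) Statements (ii)–(iv) also hold for any global smooth solution of the unfiltered equations, with $\chi=\beta\sigma\mathcal H$, that obeys the no-runaway bound $|\chi^{(k)}|\le\beta e^{5/4}$ for $0\le k\le12$.*

Neither the differential equation in (4.3) nor the numerical coefficient in (4.4) depends on the filter or on the switching function. The coefficient also receives no corrections in $\beta$, because the error in (4.4) vanishes as $t\to\infty$ at fixed coupling. The leading tail depends on the initial state only through the final mass.

The transfer takes a time of order $\beta^{-2}$. From empty AdS, the averaged loss begins at the rate $\frac{256}{11}\beta^2e_0^3$. At late times the amplitude and frequency of $f$ both fall as $t^{-1/6}$. The oscillation is then slow compared with the temperature, and the brane acts as a friction force on $h$. Since $h'^2$ scales as $e^{5/2}$, the decay is a power law, in contrast with the linear model of [6].

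The theorem also accounts for the insensitivity to small seeds observed in [5]. The function $D$ is continuous and nonzero at $M=0$, and the estimates are uniform down to $M_0=0$.

## 5 Conclusion and Outlook

At weak coupling the toy glasma transfers all of its energy to a black brane, which it can create from the vacuum. The history of the transfer is given by (4.3) and its tail by (4.4).

The result has two limitations. We have not computed $\beta_0$. We have also constructed solutions that are self-consistent to any fixed order in $\beta$, rather than exactly. Part (v) covers exact solutions without runaways, but we do not claim that such solutions can be continued through all turning points.

A formal argument extends the tail to 3+1 dimensions. In any boundary dimension $d$, the low-frequency response is $\mathcal H\simeq-(s/4\pi)h'$ [10]. The color-locked Lagrangian can be written as $\nu(F'^2-\frac12F^4)$, with $\nu=1/g_{\rm YM}^2$ for $d=3$ and $\nu=3/(4g_{\rm YM}^2)$ for $d=4$. Averaging $\epsilon_b'=\mathcal Hh'$ then gives

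$$\epsilon_{\rm YM}\simeq\left(\frac{3c_1}{2\sqrt\nu}\,\frac{s_\infty}{4\pi}\,\frac{\beta^2t}{Q_s^{2d}}\right)^{-2/3}.$$

For $d=4$ this is a prediction and is not proved here, since the reduction of Section 2.2 does not carry over to AdS₅. Anisotropic and inhomogeneous gauge fields also remain open.

## A Accuracy of the solution procedure

We write $X\lesssim Y$ for $|X|\le CY$, where $C$ depends only on the quantities fixed in the theorem. The notation $X\asymp Y$ means that both $X\lesssim Y$ and $Y\lesssim X$. Supremum norms are denoted by $\|\cdot\|$.

### A.1 A maximum principle

**Lemma.** *Let $r(t)>0$ be smooth and nondecreasing, and put $x=rz$. Consider the region $t\ge t_0$, $0\le x\le x_0$, where $\frac32\le x_0\le2$. Suppose that*

$$2w_t=aw_z+j\,a_zw+\iota\,Q\int_0^zy\,w\,dy+F,\qquad j\ge2,\quad\iota\in\{0,1\}.$$

*Assume that $a-(1-x^3)$, $a_z/r+3x^2$ and $Q/r^3+3$ are sufficiently small, depending only on $j$. Let $q\ge2$, and let $\rho(t)>0$ satisfy*

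$$\rho'\ge-r\rho/48,\qquad |F|\le\tfrac14\rho\,r^{q+1}.$$

*If $|w|<B:=\rho\,r^q(6-x)$ at $t_0$, then $|w|<B$ at all later times.*

*Proof.* On $0\le x\le2$ we have

$$(1-x^3)+6x^2(6-x)-3\int_0^xy(6-y)\,dy=1+27x^2-6x^3\ge1 .$$

At fixed $z$, the function $r^q(6-rz)$ increases with $r$, so $2B_t\ge-\frac14\rho r^{q+1}$. Allowing another quarter for the small errors gives

$$2B_t-aB_z-j\,a_zB-|Q|\int_0^zyB\,dy\ \ge\ \tfrac12\rho\,r^{q+1}>|F|.\tag{A.1}$$

Suppose that $\pm w$ first reaches $B$ at some point. The characteristic $dz/dt=-a/2$ through that point stays in the region when followed into the past, because $a>0$ at $x=0$, $a<0$ at $x=x_0$, and $r'\ge0$. At the point of contact, (A.1) shows that $B\mp w$ is strictly increasing along the characteristic. It was therefore negative slightly earlier, a contradiction. ∎

For a static brane with $M=r^3$, the lemma shows that solutions of $2w_t=\mathcal L_Mw+F$ obey

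$$w(t,z)\lesssim\|w(t_0)\|\exp\big(-r(t-t_0)/48\big)+\|F\|/r.\tag{A.2}$$

### A.2 Proof of the proposition

Let $M=r^3>0$ and work on $0\le z\le2/r$. Sending $t_0\to-\infty$ in (A.2) shows that a bounded forcing has exactly one bounded solution. That solution is periodic, or static, if the forcing is. For $k\ge1$, the derivative $\partial_z^k\bar u$ solves an equation of the type in the lemma, with $j=k+2$, $\iota=0$, and only lower derivatives in $F$. Induction gives

$$\partial_z^k\bar u\lesssim r^{k+2}\|p\|.\tag{A.3}$$

*Continuity.* For $0\le\tilde M\le M$, the difference of the two solutions solves the equation of mass $M$ with $F\lesssim(M-\tilde M)\|p\|$. By (A.2) it is $O((M-\tilde M)^{2/3}\|p\|)$. Since $\|p\|\asymp e^{5/4}$, we obtain the first of

$$D(e,M)-D(e,\tilde M)\lesssim|M-\tilde M|^{2/3}e^{5/2},\qquad D(\lambda^4e,\lambda^3M)=\lambda^{12}D(e,M).\tag{A.4}$$

The second is scale invariance. Together they imply continuity.

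*Limits.* For $p=1$ the static solution of (3.3) is $r^2U_0(x)$, where

$$U_0=-\frac{2+x}{(1+x+x^2)^2}.$$

Let $U_1(x)$ be the regular solution of $\mathcal L_M(rU_1)=2r^2U_0$. Then $\bar u-r^2U_0p-rU_1p'$ has forcing $-2rU_1p''$, so it is $O(\|p''\|)$. Since $U_0(0)=-2$ and $\langle pp'\rangle=0$,

$$D(e,M)=M^{2/3}\langle\ell'^2\rangle+O(e^3),\qquad D(e,0)=\langle\ell''^2\rangle .$$

For the free motion, $\ell'=-4f^3f'$ and $\ell''=10f^6-12ef^2$. Averaging $(f^{m+1}f')'$ gives

$$(m+3)\langle f^{m+4}\rangle=2(m+1)\,e\,\langle f^m\rangle .$$

Also $\langle f^2\rangle=\sqrt{2e}\,\mathrm B(\frac34,\frac12)/\mathrm B(\frac14,\frac12)=8\pi^2\sqrt{2e}/\Gamma(\frac14)^4$. Hence

$$\langle\ell'^2\rangle=\tfrac{64}{15}e^2\langle f^2\rangle=c_1e^{5/2},\qquad \langle\ell''^2\rangle=\big(96-\tfrac{1600}7+\tfrac{12000}{77}\big)e^3=\tfrac{256}{11}e^3 .$$

With (A.4), this proves (4.1).

*Positivity.* The wave equation gives $(\phi_t\Pi)_z=-a\psi\psi_t/z^2$. On a static brane the right side has zero average, so $\langle\phi_t\Pi\rangle$ is independent of $z$. Its limit at the boundary is (3.4). Its value at the horizon is $r^2\langle\phi_t^2\rangle$.

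Up to a time shift, $f=(2e)^{1/4}\,\mathrm{cn}\big((2e)^{1/4}t\,|\,\frac12\big)$, and $\ell=\frac13\big(e+(f^2)''\big)$. The Fourier series of $\mathrm{cn}^2$ with nome $\exp(-\pi)$ gives

$$\ell=\frac e3-\frac{2\Omega^4}3\sum_{k\ge1}\frac{k^3\cos k\Omega t}{\sinh\pi k},$$

and (4.2) follows. The Frobenius exponents of a mode at the horizon are $0$ and $2ik\Omega/(3r)$. A nonzero smooth mode therefore cannot vanish there, so $D>0$. ∎

By (4.1), $D/e^{5/2}$ extends continuously to $e=0$, and it vanishes only at $e=M=0$. Consequently

$$D\asymp e^{5/2}\quad\text{on bounded sets of }(e,M)\text{ that stay away from }(0,0).\tag{A.5}$$

### A.3 Bulk estimates

By (3.2), $\chi(t)$ depends only on the solution up to time $t-\tau$. On successive intervals of length $\tau$ we can therefore first solve (2.1), and then solve the bulk equations with a known smooth source.

The bulk equations form a transport equation whose coefficients (2.6) are radial integrals of $u$, coupled to the ordinary differential equation (2.7). On the domains used below, the characteristics leave through both ends, so no boundary condition is needed. Picard iteration along characteristics gives a unique local smooth solution. It continues as long as $u$ and $M$ stay bounded, because the higher derivatives satisfy linear equations, see (A.9) below.

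Set

$$\omega=e^{1/4},\qquad n=\beta e^{5/4},\qquad L=4N+4 .$$

We work on a maximal time interval on which

$$|\chi^{(k)}|\le n\quad(0\le k\le L),\qquad e\le2E,\qquad|e+2M-E|\le E/2,\tag{A.6}$$

and we shall improve each inequality. By (2.3), $e$ stays positive, $n\lesssim\beta$ and $n'\lesssim\beta n$.

Differentiate $\ell$ repeatedly using (2.1), and recall that $f\lesssim\omega$ and $f'\lesssim\omega^2$. This gives

$$\ell^{(j)}=P_j(f,f')+O\big(e\max_{1\le i\le j}|\chi^{(i)}|\big),\tag{A.7}$$

where $P_j\lesssim\omega^{4+j}$ is the polynomial valid for the free motion. Thus $h^{(j)}\lesssim n$ for $1\le j\le L$. The derivatives of $\sigma$ are harmless, since $e\asymp1$ on $[0,1]$.

Two observations will be used twice. Suppose that $|u|\le Anr^2$ on a region $z\lesssim1/r$, for some scale $r\gtrsim\beta^{2/3}$. Put $\delta=n/r\lesssim\beta^{1/3}$. Then (2.6) gives, with constants depending on $A$,

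$$\begin{gathered}\psi=O(n),\qquad b=1+O(\delta^2),\qquad Q=-3M+O(\delta^2r^3),\\ a=1-Mz^3+O(\delta^2),\qquad a_z=-3Mz^2+O(\delta^2r).\end{gathered}\tag{A.8}$$

Next, for $k\ge1$ the derivative $u_k=\partial_z^ku$ satisfies

$$2\partial_tu_k=a\,\partial_zu_k+(k+2)a_zu_k+F_k,\tag{A.9}$$

where $F_k$ involves only the $u_i$ with $i<k$. Suppose that $M\lesssim r^3$ and $u_i\lesssim nr^{i+2}$ for $i<k$. Then (2.6) gives $\partial_z^i\psi\lesssim nr^i$, $\partial_z^iQ\lesssim r^{i+3}$ and $\partial_z^{i+1}a\lesssim r^{i+1}$ for $i\le k$. Hence $F_k\lesssim nr^{k+3}$.

*The interval $0\le t\le1$.* Use the scale $r_0=(M_0+\beta^2)^{1/3}$ and the domain $z\le\Lambda/r_0+1-t$, with $\Lambda$ fixed below. As long as $|u|\le Anr_0^2$, equation (2.7) gives

$$M=M_0+\tfrac12\int_0^th''^2dt+O(\beta^2r_0^2).$$

The last term is $o(r_0^3)$ as $\beta\to0$. Thus $a\le1+o(1)$, and characteristics leave through the moving edge. For small $\beta$ we also have $Q\lesssim r_0^3$ and $a_z\lesssim r_0$, with constants independent of $A$. Gronwall's inequality applied to (2.5) gives $u\lesssim\beta r_0^3$, again independently of $A$. This improves the assumed bound if $A$ is large. Applied inductively to (A.9), Gronwall's inequality gives $u_k\lesssim nr_0^{k+2}$.

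On this interval $\ell$ is within $O(\beta)$ of its free value, which is analytic and not identically zero. Since $h(0)=h'(0)=0$, it follows that $\int_0^1h''^2\ge\sup_{[0,1]}h^2\gtrsim\beta^2$. Hence $M(1)\ge cr_0^3$ for small $\beta$, with $c>0$ independent of $\Lambda$. Take $\Lambda=3c^{-1/3}$. By (A.8) there is an apparent horizon at $t=1$ with $r\asymp r_0$, and the domain contains $z\le2/r$.

*The interval $t\ge1$.* Now use the horizon radius $r(t)$ and the domain $z\le2/r$. By (2.9), $r$ is nondecreasing, so $r\gtrsim\beta^{2/3}$. As long as $|u|\le Anr^2$, evaluating (A.8) at the horizon gives

$$M=r^3\big(1+O(\delta^2)\big).\tag{A.10}$$

The coefficients therefore satisfy the hypotheses of the lemma. Moreover $|n'|\le rn/48$ for small $\beta$, so $\rho$ may be taken to be a multiple of $n$.

Apply the lemma to $u$, with $j=q=2$, $\iota=1$ and $F=Qh'\lesssim nr^3$. It gives $u\lesssim nr^2$ with a constant independent of $A$, which closes this estimate. Applying it inductively to (A.9), with $j=q=k+2$, yields

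$$u_k\lesssim n\,r^{k+2}\qquad(0\le k\le L).\tag{A.11}$$

*The boundary response.* By (2.5)–(2.7), $\partial_t^ku(t,0)$ is a polynomial in $M$, in $u_0,\dots,u_k$ at $z=0$, and in $h',\dots,h^{(k)}$. Every monomial contains a factor other than $M$. Since $r\lesssim1$, it follows that $M'\lesssim n^2$ and that $\mathcal H^{(k)}\lesssim n$ for $k\le L-3$.

Up to three further derivatives can be placed on $K_\tau$, at a total cost of $\tau^{-3}=\beta^{-3/4}$. Hence

$$\chi^{(k)}\lesssim\beta n\quad(k\le L-3),\qquad\chi^{(k)}\lesssim\beta^{1/4}n\quad(k\le L).\tag{A.12}$$

This improves the first inequality in (A.6). Writing $J=K_\tau*\mathcal H$, we also obtain from (3.1)

$$|J-\mathcal H|+|J'-\mathcal H'|\lesssim\beta^Nn.\tag{A.13}$$

### A.4 Averaging over one period

Let $X(\theta)$ be a free oscillation of unit energy. Write $f=\omega X(\theta)$ and $f'=\omega^2X'(\theta)$. Then (2.1) becomes

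$$\frac{\omega'}\omega=-\frac{\chi'X'^2}{2(1+\chi)},\qquad\theta'=\omega+\frac{\chi'XX'}{2(1+\chi)},\tag{A.14}$$

where $\chi'\lesssim\beta^2\omega^5$ by (A.12). In particular $\omega^{-5}\lesssim1+\beta^2t$.

Fix $t_*\ge1/\beta$. In this subsection $e$, $\omega$ and $n$ denote values at $t_*$. Let $M_*=M(t_*)$, and let $P\asymp1/\omega$ be the free period. Suppose that (A.6) holds up to $t_*+P$, and consider the window

$$I=[t_*-T,\ t_*+P],\qquad T=\beta^{-1/2}/\omega .$$

The bound on $\omega^{-5}$ shows that $I$ lies in $t\ge1$ for small $\beta$.

Let $\bar h=\beta\bar\ell$ be the source of the free oscillation with the same data at $t_*$. Let $\bar u$ solve (3.3) with $p=\bar h'$ and mass $M_*$, and put $\bar{\mathcal H}=\bar h'''+\frac12\bar u(t,0)$.

By (A.14), the relative change of frequency across $I$ is $O(\beta^{3/2}e)$, and the phase error is $O(\beta e)$. With (A.7), (A.12) and $M'\lesssim n^2$, this gives on $I$

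$$|h'-\bar h'|+|h'''-\bar h'''|\lesssim\beta e\,n,\qquad M-M_*\lesssim\beta^{3/2}e.\tag{A.15}$$

We claim that

$$(u-\bar u)(t,0)\lesssim\beta^{1/2}e\,n\qquad\text{for }t_*-2\tau\le t\le t_*+P.\tag{A.16}$$

If $M_*\le\beta^{3/4}$, then $e\asymp1$ by (A.6). Each of the two terms is then $O(\beta^{1/2}n)$, by (A.3) and (A.11).

If $M_*>\beta^{3/4}$, put $r_*=M_*^{1/3}$. By (A.10) and (A.15), both solutions are defined on $I\times[0,3/(2r_*)]$. Their difference solves $2w_t=\mathcal L_{M_*}w+F$, where

$$F=(a-1+M_*z^3)u_z+2(a_z+3M_*z^2)u+(Q+3M_*)\psi-3M_*(h'-\bar h').$$

Equations (A.8), (A.11) and (A.15) give $F\lesssim\beta^{3/4}e\,n\,r_*^3$. The initial value of $w$ is $O(nr_*^2)$. Since $r_*T\ge\beta^{-1/4}/\omega$, the exponential in (A.2) is $O((\beta^{1/4}\omega)^4)=O(\beta e)$ at the times in question. This proves (A.16).

The cubic term in (2.8) is $O(\beta^2e\,n)$, so $\mathcal H-\bar{\mathcal H}\lesssim\beta^{1/2}e\,n$ on the same interval. Time derivatives commute with (3.3), so $\bar{\mathcal H}^{(4N)}\lesssim n\,\omega^{4N}$. Then (3.1) gives $K_\tau*\bar{\mathcal H}-\bar{\mathcal H}\lesssim\beta^Ne^Nn$. Altogether,

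$$J-\bar{\mathcal H}\lesssim\beta^{1/2}e\,n\qquad\text{on }[t_*,t_*+P].$$

Now integrate $\epsilon_b'=Jh'$, and use $\langle\bar{\mathcal H}\bar h'\rangle=-\beta^2D$ together with (A.5). The result is

$$\epsilon_b(t_*+P)-\epsilon_b(t_*)=-\beta^2P\,D(e,M_*)\big(1+O(\beta^{1/2}e)\big).\tag{A.17}$$

### A.5 Proof of the theorem

Divide $t\ge1/\beta$ into consecutive intervals, each as long as the free period at its starting point.

*(i)* By (A.5) and (A.17), $\epsilon_b$ drops over each complete interval by an amount comparable to $\int n^2dt$. It remains positive, since $\epsilon_b=e\,(1+O(\beta n))$. The times $t\le1/\beta$ and a last incomplete interval contribute $O(\beta)$ to this integral. Hence $\int n^2dt\lesssim1$ as long as (A.6) holds.

For $t\ge1$, equation (A.13) gives

$$(\epsilon_b+\epsilon_{\rm hol})'=(J-\mathcal H)h'\lesssim\beta^Nn^2 .$$

This sum therefore drifts by $O(\beta^N)$ in total. It differs from $\epsilon_{\rm tot}$ by $O(\beta^{N+2})$ and from $e+2M$ by $O(\beta^2)$. On $[0,1]$ both $e$ and $M$ change by $O(\beta^2)$. Thus

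$$e+2M=E+O(\beta^2).\tag{A.18}$$

Since $M\ge-O(\beta^2)$, the remaining inequalities in (A.6) are improved, and the solution is global. The bound on $\chi-\beta\mathcal H$ and its derivative is (A.13).

*(ii)* For $0<y\le2E$ define

$$D_E(y)=D\big(y,\tfrac12\max(E-y,0)\big),\qquad \Theta(y)=\int_y^{e_0}\frac{dy'}{D_E(y')} .$$

Then $\Theta(\bar e(\beta^2t))=\beta^2t$. By (A.5),

$$|\Theta(y_1)-\Theta(y_2)|\asymp|y_1^{-3/2}-y_2^{-3/2}|,\qquad \bar e^{\,-3/2}\asymp1+\beta^2t .\tag{A.19}$$

During one interval, $\epsilon_b=e(t_*)(1+O(\beta n))$. Equations (A.4), (A.5) and (A.18) then give $D_E(\epsilon_b)=D(e(t_*),M_*)(1+O(\beta^{4/3}))$. By (A.17), $\Theta(\epsilon_b)$ increases over the interval by $\beta^2P(1+O(\beta^{1/2}))$.

The initial stretch $t\le1/\beta$ contributes $O(\beta)$. An incomplete interval contributes $O(\beta^2P)$, with $P\lesssim(1+\beta^2t)^{1/5}$. Summing gives

$$\Theta(\epsilon_b(t))=\beta^2t+O\big(\beta^{1/2}(1+\beta^2t)\big).$$

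The quantities $e$, $\epsilon_b$ and $\epsilon_{\rm YM}$ agree up to factors $1+O(\beta n)$, so (A.19) yields (4.3). In particular $e\asymp(1+\beta^2t)^{-2/3}$.

*(iii)* The Yang-Mills and interaction energies tend to zero with $e$. Since $M'\lesssim n^2$, the mass converges, with $M-M_\infty\lesssim e$. Equation (A.18) gives the stated value of $M_\infty$. Inserting the second expansion in (4.1) into (A.17), the change over one interval is

$$\Delta\big(\epsilon_b^{-3/2}\big)=\tfrac32c_1M_\infty^{2/3}\beta^2P\,\big(1+O(e^{1/2})\big).$$

We have $\beta^2\int_0^te^{1/2}dt\lesssim(1+\beta^2t)^{2/3}$. Summation therefore gives

$$\epsilon_{\rm YM}^{-3/2}=\tfrac32c_1M_\infty^{2/3}\beta^2t+O\big((1+\beta^2t)^{2/3}\big),$$

which is (4.4).

*(iv)* This follows from (2.9), (A.8) and (A.10), because $n\to0$ and $\phi=h+\int_0^z\psi\,dy$.

*(v)* The filter was needed only for local existence and to improve the first inequality in (A.6). Both are now hypotheses, with $N=2$ and $L=12$. The first bound in (A.12) and all subsequent steps hold with $J=\mathcal H$. ∎

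## References

[1] F. Gelis, E. Iancu, J. Jalilian-Marian and R. Venugopalan, *The Color Glass Condensate*, arXiv:1002.0333.

[2] P. M. Chesler and L. G. Yaffe, *Numerical solution of gravitational dynamics in asymptotically anti-de Sitter spacetimes*, arXiv:1309.1439.

[3] E. Iancu and A. Mukhopadhyay, *A semi-holographic model for heavy-ion collisions*, JHEP 06 (2015) 003.

[4] A. Mukhopadhyay, F. Preis, A. Rebhan and S. A. Stricker, *Semi-holography for heavy ion collisions: self-consistency and first numerical tests*, arXiv:1512.06445.

[5] C. Ecker, A. Mukhopadhyay, F. Preis, A. Rebhan and A. Soloviev, *Time evolution of a toy semiholographic glasma*, JHEP 08 (2018) 074, arXiv:1806.01850.

[6] S. Mondkar, A. Mukhopadhyay, A. Rebhan and A. Soloviev, *Quasinormal modes of a semi-holographic black brane and thermalization*, arXiv:2108.02788.

[7] S. Bhattacharyya and S. Minwalla, *Weak field black hole formation in asymptotically AdS spacetimes*, arXiv:0904.0464.

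[8] R. Auzzi, S. Elitzur, S. B. Gudnason and E. Rabinovici, *On periodically driven AdS/CFT*, arXiv:1308.2132.

[9] M. Rangamani, M. Rozali and A. Wong, *Driven holographic CFTs*, arXiv:1502.05726.

[10] S. Bhattacharyya et al., *Forced fluid dynamics from gravity*, arXiv:0806.0006; N. Iqbal and H. Liu, *Universality of the hydrodynamic limit in AdS/CFT and the membrane paradigm*, arXiv:0809.3808.

[11] J. Dunn and C. Warnick, *Stability of the toroidal AdS Schwarzschild solution in the Einstein–Klein-Gordon system*, arXiv:1807.04986.

[12] D. Christodoulou, *The problem of a self-gravitating scalar field*, Commun. Math. Phys. 105 (1986) 337.

[13] M. Dafermos and I. Rodnianski, *Lectures on black holes and linear waves*, arXiv:0811.0354.

[14] N. N. Bogoliubov and Y. A. Mitropolsky, *Asymptotic Methods in the Theory of Non-Linear Oscillations*, Gordon and Breach (1961).

[15] J. Z. Simon, *Higher-derivative Lagrangians, nonlocality, problems, and solutions*, Phys. Rev. D 41 (1990) 3720; É. É. Flanagan and R. M. Wald, *Does back reaction enforce the averaged null energy condition in semiclassical gravity?*, arXiv:gr-qc/9602052.
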